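\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{{\mathbb E}}
\def\cP{{\mathcal P}}
\def\eps{\epsilon}

\begin{document}

\title{\bf Exact Study of the Pad\'e Laws\\ of Interest Rate Variations.\\ The Complete Set of Scaling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Variations of US interest rates over a lag $L$ are well fitted by a Pad\'e density whose two parameters scale as $L^{-\mu_1}$ and $L^{-\mu_2}$. We determine all the exponents for which a time series can obey this law exactly at every lag. They form the triangle $0\le2\mu_1\le\mu_2\le(3+\mu_1)/2$, with the segment $\mu_1=0$, $0<\mu_2\le1$ removed. For every pair in this set, we construct a process with stationary increments and exact Pad\'e distributions. The published fits lie outside the set, so they can only describe a limited range of lags. We also show that the factorized law in the lag and the initial rate cannot be exact when its rate factors are bounded above and away from zero.
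\end{abstract}

\section{Introduction}

Interest rate variations have tails that are too fat for Gaussian models and too thin for stable ones. Nuyts and Platten \cite{NP} fitted them with a Pad\'e Approximant $P(0,4)$, whose two parameters were found to be powers of the lag. Alderweireld and Nuyts \cite{AN} confirmed this on forty years of data, for lags of up to thirty days, and added a factorized dependence on the initial rate. They interpreted the powers as critical exponents and asked for an underlying theory. Their later model \cite{AN2} iterates a Markov kernel numerically and is fitted to the one day distributions. It leaves open whether the scaling laws can hold exactly in any model.

Several neighbouring results are known. Multifractal processes scale exactly on a bounded range of lags \cite{MFC,BM}, with distributions dictated by a cascade. At large lags, the growth exponent of the moments is a convex function of their order, and there are stationary models for which it has two slopes \cite{GLT}. Densities whose centre and tails spread at different speeds have recently been analysed by asymptotic matching \cite{GVBR}. These works do not decide whether a prescribed family of densities, one for each lag, can come from a single time series.

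We answer this question for the Pad\'e family and for all real exponents, with no Markov or martingale assumption. The result is stated in section 2, and the excluded exponents are treated in section 3. Most of the work is in section 4, where every remaining pair is realized. The main tool there is an exact formula for the increments of the distance to a Poisson set. Section 5 deals with the initial rate.

Some ingredients are borrowed. Gaussian processes with random covariances, and covariances that bridge two exponents, appear in \cite{BBTWC,SM}. Poisson superposition over many scales goes back at least to \cite{CM}. The infinite divisibility of a normalized product of two Cauchy densities is due to Takano \cite{T}. Lemma 1 is a quantitative variant of the P\'olya type criterion based on Euclid's hat \cite{G}. We derive everything that we need from these sources.

\section{Pad\'e distributions. Notation and Main Result}

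Let $I_t$ be the rate on day $t$ for a fixed maturity, and let $v=I_{t+L}-I_t$. The law of \cite{NP,AN} is
\begin{equation}
p_L(v)=\frac{q_1}{\pi\bigl(1+(q_1^2+2q_2)v^2+q_2^2v^4\bigr)},\qquad
q_i=\beta_iL^{-\mu_i},
\label{pade}
\end{equation}
with $\beta_1>0>\beta_2$. The reference lag has been absorbed in the $\beta_i$.

We call $(\mu_1,\mu_2)$ \emph{admissible} if there are $\beta_1,\beta_2$ and a real sequence $(I_t)$ with the following property. For every integer $L\ge1$, the empirical distribution of $I_{t+L}-I_t$ over $0\le t<N$ converges weakly to $p_L$ as $N\to\infty$.

\begin{theorem}
The pair $(\mu_1,\mu_2)$ is admissible if and only if
\begin{equation}
0\le2\mu_1\le\mu_2\le\frac{3+\mu_1}{2}
\quad\text{and}\quad(\mu_1,\mu_2)\notin\{0\}\times(0,1].
\label{main}
\end{equation}
For such a pair, and for all sufficiently small $|\beta_2|/\beta_1^2$, there is a process with stationary increments whose variation has exactly the density \eqref{pade} at every integer lag.
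\end{theorem}

We first list some elementary facts. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\begin{enumerate}
\item Define the central width, the tail scale and their ratio by
\[
A=\frac1{q_1}\propto L^\alpha,\qquad B=\frac{q_1}{|q_2|}\propto L^\eta,\qquad
\eps=\frac AB=\eps_0L^{-d}.
\]
Here $\alpha=\mu_1$, $\eta=\mu_2-\mu_1$, $d=\eta-\alpha$ and $\eps_0=|\beta_2|/\beta_1^2$. The triangle in \eqref{main} becomes $0\le\alpha\le\eta$, $\alpha+2\eta\le3$.

\item The variance is $\sigma^2=1/|q_2|=AB$. If $a,b$ are the roots of $z^2-Bz+\sigma^2$, the density and its characteristic function are
\begin{equation}
p_L(v)=\frac{ab(a+b)}{\pi(a^2+v^2)(b^2+v^2)},\qquad
\phi_L(k)=\frac{be^{-a|k|}-ae^{-b|k|}}{b-a}.
\label{cf}
\end{equation}
For $\eps<1/4$, let $\tau\in(0,1/2)$ solve $\tau(1-\tau)=\eps$. Then
\begin{equation}
a=\tau B=\frac{A}{1-\tau},\qquad b=(1-\tau)B=\frac A\tau .
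\label{roots}
\end{equation}

\item The number $\eps$ is unchanged by a dilation of $v$, and it fixes the law up to a dilation. By \eqref{cf}, $v/A$ tends to a standard Cauchy variable as $\eps\to0$. As $\eps\to\infty$, $a/\sigma$ and $b/\sigma$ tend to $\pm i$. Then $\phi_L(k/\sigma)\to\cos k$, so $v/\sigma$ tends to a random sign.

\item A sequence with limiting distributions $p_L$ exists if and only if there is a process with stationary increments such that $X_L=I_L-I_0$ has density $p_L$ for all $L$.

Given the sequence, average the point masses at the first $N$ shifts of its sequence of daily variations. These measures are tight on ${\mathbb R}^{\mathbb N}$. Any limit point is shift invariant and has the required laws.

Given the process, concatenate independent samples of $1,2,3,\dots$ daily variations. For bounded continuous $f$, the sum of $f(I_{t+L}-I_t)$ inside the $n$th block has mean $n\int fp_L+O(1)$ and variance $O(n^2)$. Kolmogorov's strong law applies with normalization $n^2/2$. The junctions and an incomplete last block contribute only $O(n)$. Using countably many $f$ and $L$, we see that almost every concatenation has the required limits.
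\end{enumerate}

From now on we therefore work with processes with stationary increments.

\section{Pad\'e distributions. The Excluded Exponents}

Suppose that $X_L$ has density $p_L$ for all $L\ge1$. We prove \eqref{main} in four steps.

\begin{enumerate}
\item \emph{One has $d\ge0$.} Otherwise $X_L/\sigma_L$ tends to $\pm1$ and $X_{2L}/\sigma_L$ tends to $\pm2^{\mu_2/2}$. The second variable is a sum of two variables distributed like the first, so its limit is carried by $\{-2,0,2\}$. Hence $\mu_2=2$. But then
\[
\E(X_2-2X_1)^2=4\sigma_1^2-\sigma_2^2=0 .
\]
Thus $\eps$ is the same at lags 1 and 2, which contradicts $d<0$.

\item \emph{One has $\alpha\ge0$.} Since $d\ge0$, the variable $X_L/A$ converges in law. If $\alpha<0$, then $X_L\to0$ in probability. The identity $X_1=X_{L+1}-(X_{L+1}-X_1)$ then forces $X_1=0$.

\item \emph{One has $\alpha+2\eta\le3$.} Convexity and stationarity give
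\[
\E(|X_L|/L-x)_+\le\E(|X_1|-x)_+ .
\]
Since $p_L(v)\sim AB^2/(\pi v^4)$, the left side is asymptotic to $AB^2/(3\pi L^3x^2)$ as $x\to\infty$. Therefore $L^{\alpha+2\eta-3}\le1$.

\item \emph{The case $\alpha=0$, $0<\eta\le1$ is impossible.} Here $A$ is constant. The sequence $r_L=\E e^{2iX_L/A}$, extended evenly, is positive definite. By \eqref{cf} and \eqref{roots},
\[
r_L=e^{-2}\bigl(1-\eps_0L^{-\eta}+O(L^{-2\eta})\bigr).
\]
Its spectral measure thus has an atom of mass $e^{-2}$ at zero. Removing this atom leaves a positive definite sequence, so
\[
\sum_{|L|<n}(1-|L|/n)(r_L-e^{-2})\ge0 .
\]
For $\eta\le1$ this sum tends to $-\infty$, a contradiction.
\end{enumerate}

The same exponents are excluded if the process is only required to obey \eqref{pade} for $L\ge L_0$, since one can sample it every $L_0$ days.

\section{Exact processes as a function of the exponents}

\subsection{General considerations on Gaussian components}

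A sequence $\gamma(L)$, $L\ge1$, is a \emph{variogram} if $\gamma(L)=\E X_L^2$ for a centred Gaussian process with stationary increments. Positive mixtures of the functions $1-\cos\omega L$ are variograms. We need a test for this property that survives small perturbations.

Let $D=x\,d/dx$, where $x$ is the argument of the function concerned, and put
\[
\cP=P(D),\qquad P(s)=s(2-s)(3-s)(5-s).
\]
A direct calculation gives
\begin{equation}
\cP\gamma=x^4f''-x^5f''',\qquad\text{where } f=\gamma'/x .
\label{Pf}
\end{equation}

\begin{lemma}
There is an absolute constant $c_*>0$ with the following property. Let $\gamma\in C^4(0,\infty)$ satisfy $|\gamma|+|\cP\gamma|\le Cx^n$ for some $n\in(0,2)$. Then $\gamma$ is a variogram if $\cP\gamma\ge0$, or more generally if, for some $\Lambda>0$,
\begin{equation}
\int_0^\infty(\cP\gamma)_-(x)\max\Bigl(\frac x\Lambda,\frac{\Lambda^3}{x^3}\Bigr)\frac{dx}x
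\le c_*\min_{[\Lambda,2\Lambda]}\cP\gamma .
\label{crit}
\end{equation}
Here $(\cdot)_-$ denotes the negative part.
\end{lemma}

\begin{proof}
Let $h(x)=x^2/6-x^3/6+x^5/30$ for $x\le1$, and $h(x)=1/30$ for $x\ge1$. This function is $C^2$, and $h'''$ jumps by $-1$ at $x=1$. Hence $\cP h=\delta_1$, and
\[
\gamma(L)=\int_0^\infty h(L/x)\,\cP\gamma(x)\,\frac{dx}x .
\]
Indeed, the difference of the two sides is a combination of $1,L^2,L^3,L^5$ that is bounded by $CL^n$ on $(0,\infty)$, so it vanishes.

Taking the sine transform of $h'$ gives
\[
h(x)=\int_0^\infty(1-\cos\omega x)J(\omega)\frac{d\omega}\omega,\qquad
J(\omega)=\frac4{\pi\omega^3}\Bigl(\cos\frac\omega2-\frac2\omega\sin\frac\omega2\Bigr)^2 .
\]
It therefore suffices to show that $\int J(\omega x)\cP\gamma(x)\,dx/x\ge0$ for all $\omega$. Put $M(\omega)=\min(\omega,\omega^{-3})$. We have $J\le CM$, and so
\[
J(\omega x)\le CM(\omega\Lambda)\max(x/\Lambda,\Lambda^3/x^3).
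\]
We also have $\int_\Lambda^{2\Lambda}J(\omega x)\,dx/x\ge cM(\omega\Lambda)$. Indeed, this integral divided by $M(\omega\Lambda)$ is a positive continuous function of $\omega\Lambda$, with positive limits at $0$ and $\infty$. Take $c_*=c/C$.
\end{proof}

We call a smooth function $\Gamma$ on $[0,\infty)$ a \emph{shape} if
\begin{itemize}
\item $\Gamma>0$ and $\cP\Gamma>0$ on $(0,\infty)$;
\item $\Gamma(\ell)=c_2\ell^2-c_3\ell^3+O(\ell^4)$ at zero, with $c_2,c_3>0$;
\item at infinity, $\Gamma\to\Gamma_\infty\in(0,\infty)$ and $D^j\Gamma\to0$ for $1\le j\le4$.
\end{itemize}

\begin{lemma}
Fix a shape $\Gamma$ and numbers $\alpha\ge0$, $\kappa>0$ with $\alpha+\kappa\le1$. For $\Lambda>0$ and $e\in C^4[1/2,\infty)$, put
\begin{equation}
\gamma(L)=L^{2\alpha}\,\Gamma(\ell)\,(1+e(L)),\qquad \ell=(L/\Lambda)^\kappa .
\label{pert}
\end{equation}
There is $\delta>0$, independent of $\Lambda$ and $e$, such that $\gamma$ is a variogram in each of the following cases. The bounds are required for $0\le j\le4$ and $L\ge1/2$.
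\begin{itemize}
\item[(a)] $\alpha>0$, $\alpha+\kappa<1$ and $|D^je|\le\delta$.
\item[(b)] $\alpha>0$ and $|D^je|\le\delta\min(1,\ell)$.
\item[(c)] $\alpha=0$, $\kappa>2/3$, $\Gamma_\infty-\Gamma(\ell)=O(\ell^{-3/2})$ and $|D^je|\le\delta L^{-3\kappa/2}\min(1,\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be bounded with $f(0)=0$. If $Df\ge0$, then $f\ge0$. The same holds if $(j-D)f\ge0$ with $j>0$, since $\ell^{-j}f$ then decreases to zero. Hence every product of a subset of the four factors of $\cP$ is nonnegative on $\Gamma$.

For $\gamma_0=L^{2\alpha}\Gamma(\ell)$ we have
\[
\cP\gamma_0=L^{2\alpha}(2\alpha+\kappa D)\prod_{j=2,3,5}\bigl[\kappa(j-D)+j(1-\kappa)-2\alpha\bigr]\Gamma
\ \ge\ \kappa^4L^{2\alpha}\cP\Gamma ,
\]
because $j(1-\kappa)-2\alpha\ge0$. Thus $\Theta=\cP\gamma_0/\gamma_0$ is a positive continuous function of $\ell$ alone. Its limits at zero and infinity are $P(2\alpha+2\kappa)$ and $P(2\alpha)$. If $\alpha+\kappa=1$ and $\alpha>0$, then near zero
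\[
\Theta\sim-(c_3/c_2)P(2+\kappa)\,\ell,\qquad\text{with } P(2+\kappa)<0 .
\]
It follows that $\Theta\ge c$ in case (a), and $\Theta\ge c\min(1,\ell)$ in case (b).

Multiply $e$ by a fixed smooth cutoff that equals 0 for $L\le1/2$ and 1 for $L\ge1$. This extends $\gamma$ to $(0,\infty)$ without changing it at the integers. The growth condition of Lemma 1 holds with $n=2\alpha+\kappa$. The ratios $D^j\gamma_0/\gamma_0$ are bounded, so
\[
|\cP\gamma-\cP\gamma_0|\le C\gamma_0\max_{j\le4}|D^je| .
\]
For small $\delta$, this gives $\cP\gamma\ge0$ in cases (a) and (b).

In case (c), put $\nu=3\kappa/2>1$. We have
\[
\sum_{L\ge1}|1-\gamma(L)/\Gamma_\infty|\le C(\Lambda^\nu+\delta).
\]
This is at most $1/2$ if $\delta$ is small and $\Lambda$ is at most a fixed small $\Lambda_0$. Then $r_0=\Gamma_\infty/2$ and $r_{\pm L}=(\Gamma_\infty-\gamma(L))/2$ define a diagonally dominant covariance, whose variogram is $\gamma$.

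For $\Lambda>\Lambda_0$ we check \eqref{crit}. For small $\delta$, its right side is at least a constant $c$. Moreover
\[
(\cP\gamma)_-\le C\delta L^{-\nu}\min(1,\ell^3)\,{\bf 1}_{L\ge1/2}.
\]
The range $L\ge\Lambda$ contributes at most $C\delta\Lambda_0^{-\nu}$ to the integral. If $\kappa<1$, the range $L\le\Lambda$ contributes nothing, since $\Theta\ge c$ there. If $\kappa=1$, it contributes at most $C\delta\int_{1/2}^\infty L^{-\nu-1}dL$. So \eqref{crit} holds for small $\delta$.
\end{proof}

We now assume \eqref{main} and take $\eps_0$ small. There are three cases: $d=0$; $d>0$ with $\eta<1$; and $d>0$ with $\eta\ge1$.

\subsection{The cases $d=0$ and $\eta<1$}

Let $N$ be standard normal, let $R^2$ be chi-square with three degrees of freedom, and let $U$ be uniform on $(0,1)$, all independent. The ratio $N/R$ has density $2/(\pi(1+v^2)^2)$. Since
\[
\frac{ab}{b-a}\int_{1/b}^{1/a}\frac{2\lambda\,d\lambda}{\pi(1+\lambda^2v^2)^2}=p_L(v),
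\]
equation \eqref{roots} shows that $p_L$ is the density of $\sqrt{\gamma_U(L)}\,N/R$, where
\[
\gamma_U(L)=A^2\bigl(U+(1-2U)\tau\bigr)^{-2}.
\]
It is enough to show that each $\gamma_U$ is a variogram. One then draws $U$ and $R$, and divides the Gaussian process with variogram $\gamma_U$ by $R$.

If $d=0$, then $\gamma_U\propto L^{2\alpha}$ with $0\le\alpha\le1$. This is the variogram of independent levels when $\alpha=0$, of a random straight line when $\alpha=1$, and of fractional Brownian motion in between.

If $d>0$ and $\eta<1$, then $\alpha>0$ by \eqref{main}. Put $\ell=U/\eps$ and $u=\ell/(1+\ell)$. Up to a constant factor, $\gamma_U$ has the form \eqref{pert} with
\[
\kappa=d,\qquad\Gamma=\frac{\ell^2}{(1+\ell)^2},\qquad
1+e=\Bigl(u(1-2\tau)+\frac{1-u}{1-\tau}\Bigr)^{-2}.
\]
Since $\Gamma'/\ell=2(1+\ell)^{-3}$, equation \eqref{Pf} shows that $\Gamma$ is a shape. The function $e$ is $\eps$ times a smooth function of $(\eps,u)$. As functions of $L$, these variables satisfy $D\eps=-d\,\eps$ and $Du=d\,u(1-u)$. Hence $|D^je|\le C\eps_0$ uniformly in $U$, and Lemma 2(a) applies.

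\subsection{The case $\eta\ge1$}

The preceding construction fails for $\eta>1$. As $U\to0$, its variogram tends to $b^2\asymp L^{2\eta}$, and no variogram grows faster than $L^2$. We use instead a Poisson superposition of two kinds of elementary moves. Throughout this subsection $d>0$ and $\eta\ge1$.

\begin{enumerate}
\item \emph{Superposition.} A \emph{profile} is a family of increasing functions $F_L(y)$, $y>0$, with $0\le F_L(y)\le C_L\min(y,y^3)$. Its exponent is
\[
\Psi_L(k)=\int_0^\infty\bigl(1-e^{-k^2/(4y^2)}\bigr)\,dF_L(y),
\]
which is finite and continuous in $k$. We call the profile \emph{attainable} if
\[
\Psi_L(k)=\int\E(1-\cos kX^\omega_L)\,m(d\omega),\qquad L=1,2,\dots,
\]
for a $\sigma$-finite measure $m$ and a measurable family of symmetric processes $X^\omega$ with stationary increments. Sums and positive mixtures preserve this property.

For an attainable profile, consider the functions
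\[
\exp\Bigl(-\int\E\bigl(1-\cos\textstyle\sum_jk_jX_j^\omega\bigr)\,m(d\omega)\Bigr)
\]
of finitely many variables $k_j$. They are limits of compound Poisson characteristic functions. They are continuous at zero, because $1-\cos(x+x')\le2(1-\cos x)+2(1-\cos x')$. They are also consistent. By Kolmogorov's extension theorem, they define a process with stationary increments such that $\E e^{ikX_L}=e^{-\Psi_L(k)}$.

\item \emph{The zigzag moves.} They are built from the following process.

\begin{lemma}
Let $Z_t$ be the distance from $t$ to a Poisson set of intensity $\theta/2$ on the line. Then
\[
{\mathbb P}(|Z_L-Z_0|>x)=e^{-\theta x}\,{\bf 1}_{x<L},\qquad x>0 .
\]
\end{lemma}

\begin{proof}
Since $|Z_L-Z_0|\le L$, we may take $x<L$. Put $H(s)=\min(|s|+x,|s-L|)$ and $s_0=(L-x)/2$. Almost surely, $Z_L>Z_0+x$ exactly when the Poisson point that minimizes $H$ lies to the left of $s_0$. This requires that $\{H<x\}=(L-x,L+x)$ contain no point, which has probability $e^{-\theta x}$.

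Map $s\in(0,s_0)$ to $L-x-s$, and map $s<0$ to $L+x-s$. This preserves $H$ and Lebesgue measure. Up to endpoints, it sends $(-\infty,s_0)$ bijectively onto $(s_0,\infty)\setminus(L-x,L+x)$. So, given that the interval is empty, the minimizer lies to the left with probability $1/2$. Reflection gives the same probability for $Z_0>Z_L+x$.
\end{proof}

\begin{lemma}
For every $\lambda>0$, the profile $F_L(y)=L^\alpha y\,(1-e^{-\lambda L^{2\eta}y^2})$ is attainable.
\end{lemma}

\begin{proof}
By rescaling we may take $\lambda=1$. Put $\Phi(w,x)=F_{wx}(1/x)$ and $z=w^{2\eta}x^{2\eta-2}$. Then $\Phi(0,x)=0$ and
\[
\partial_w\Phi=w^{\alpha+2\eta-1}\,x^{\alpha+2\eta-3}
\Bigl(\alpha\int_0^1e^{-sz}ds+2\eta\,e^{-z}\Bigr).
\]
This is completely monotone in $x$, because $\alpha\ge0$, $\alpha+2\eta\le3$ and $0\le2\eta-2\le1$. It tends to zero as $x\to\infty$, because $(\alpha,\eta)\ne(1,1)$. Bernstein's theorem gives positive measures $m_w$ on $(0,\infty)$ with
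\[
\partial_w\Phi(w,x)=\int e^{-\theta x}\,m_w(d\theta).
\]
By continuity of their Laplace transforms, they depend vaguely continuously on $w$.

Let $X^{w,\theta}_L=N(Z_L-Z_0)/(\sqrt2\,w)$, where the Poisson set has intensity $\theta/(2w)$ and $N$ is an independent standard normal variable. By Lemma 3, $\E(1-\cos kX_L^{w,\theta})$ is the exponent of the profile ${\bf 1}_{w<Ly}\,e^{-\theta/y}$. Integrating this profile against $dw\,m_w(d\theta)$ gives $\Phi(Ly,1/y)=F_L(y)$.
\end{proof}

\item \emph{The profile of the Pad\'e law.} Put $\rho=a/b=\tau/(1-\tau)$. Expanding the logarithm of \eqref{cf} gives
\[
-\log\phi_L(k)=\sum_{n\ge1}\frac{\rho^n}n\,\psi\bigl(n(b-a)|k|\bigr),
\]
where
\[
\psi(x)=x-1+e^{-x}=\frac2{\sqrt\pi}\int_0^\infty\bigl(1-e^{-x^2/(4z^2)}\bigr)(1-e^{-z^2})\,dz .
\]
Let $T\ge1$ be a constant to be chosen. Put $\zeta=By/T$ and
\begin{align*}
g(\zeta)&=\frac2{\sqrt\pi}\int_0^T(1-e^{-s^2\zeta^2})\,ds,\\
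S_T(\zeta)&=\frac2{\sqrt\pi}\int_0^T(1-e^{-s^2\zeta^2})\,e^{-s^2}ds,\\
W(\eps,\zeta)&=\frac{1-2\tau}{(1-\tau)^2}\sum_{n\ge1}\rho^{n-1}g\bigl(n(1-2\tau)\zeta\bigr).
\end{align*}
The substitution $z=n(b-a)y$ shows that $-\log\phi_L$ is the exponent of the profile $\eps\zeta W$. We split this profile as
\begin{equation}
\eps\zeta W=\eps\zeta\,(g-S_T)+\eps\zeta S,\qquad S=S_T+W-g .
\label{split}
\end{equation}
Since $\eps\zeta=Ay/T$, the first term is a positive mixture of the profiles of Lemma 4. It remains to attain the second term, which we do with Gaussian moves.

\item \emph{Regularity.} Introduce the coordinates
\[
t=(1+\zeta^2)^{-1/2},\qquad u=1-t=S_\infty(\zeta).
\]
Call a function \emph{regular} if it is $C^\infty$ in $u$ on the closed interval $[0,1]$, jointly with small $\eps\ge0$ where relevant. The functions $1-e^{-\zeta^2}$ and $g$ are regular, since they are smooth in $\zeta^2$ at zero and in $1/\zeta$ at infinity.

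The dilation $\zeta\mapsto\lambda\zeta$ acts by $t\mapsto t/\sqrt{t^2+\lambda^2(1-t^2)}$. For $\lambda\ge1/2$, each derivative of this map in $(t,\lambda)$ is bounded by a polynomial in $\lambda$. We may therefore differentiate the series for $W$, and the integral over $s>T$ for $S_\infty-S_T$, any number of times. Hence $W$ and $S_T$ are regular, and $S_T\to u$ in $C^\infty[0,1]$ as $T\to\infty$.

The difference $W-g$ vanishes at $\eps=0$ and at $\zeta=0$. Its $\zeta^2$ coefficient also vanishes, because
\[
\sum_{n\ge1}n^2\rho^{n-1}=\frac{1+\rho}{(1-\rho)^3}=\frac{(1-\tau)^2}{(1-2\tau)^3}.
\]
Thus $W-g$ is $\eps u^2$ times a regular function. As $S_T/u$ is regular and positive,
\begin{equation}
S=S_T\,\bigl(1+\eps uR_1(\eps,u)\bigr),\qquad R_1\text{ regular}.
\label{small}
\end{equation}

\item \emph{Choice of $T$.} Define $\Gamma_T$ parametrically by $\Gamma_T(\ell)=S_T^2$ and
\begin{equation}
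\ell=(\zeta S_T)^{2/3}=\frac{u\,(2-u)^{1/3}}{(1-u)^{2/3}}\Bigl(\frac{S_T}u\Bigr)^{2/3}.
\label{ell}
\end{equation}
We claim that $\Gamma_T$ is a shape for large $T$.

First take $T=\infty$. With $Q=1+t+t^2$ and $f=\Gamma_T'/\ell$, we have
\[
\frac d{d\ell}=-\frac{3t^{5/3}(1+t)^{2/3}}{2Q}\frac d{dt},\qquad
f=\frac{3t^{7/3}(1+t)^{1/3}}Q .
\]
Differentiating twice in $\ell$ and writing $r=t+1/t$, we obtain
\begin{align*}
f'&=-\frac{3t^3(7+12t+6t^2+2t^3)}{2Q^3},\\
f''&=\frac{27\,t^{11/3}(1+t)^{2/3}(7+16t+7t^2)}{4Q^5}
=\frac{27\,(r+2)^{1/3}(7r+16)}{4(r+1)^5}.
\end{align*}
The last expression decreases with $r$, and $r$ increases with $\ell$. So $f'''\le0$, and \eqref{Pf} gives
\begin{equation}
\cP\Gamma_T\ge\ell^4f''\ge c\,u^4(1-u)\qquad(T=\infty).
\label{margin}
\end{equation}
At $\ell=0$ we have $f=2^{1/3}$ and $f'=-3/2$, so $c_2,c_3>0$.

Now let $T$ be large and finite. By \eqref{ell}, $D=u(1-u)m_T(u)\,d/du$, where $m_T$ is regular and converges in $C^\infty$ to a positive function. Hence $\cP\Gamma_T$ is regular and converges in $C^\infty$ as $T\to\infty$. It vanishes at $u=1$. It is $O(u^4)$ at $u=0$, since $\Gamma_T=O(\ell^2)$ is smooth in $\ell$ and $\cP$ annihilates $\ell^2$ and $\ell^3$. The quotient $\cP\Gamma_T/(u^4(1-u))$ therefore converges uniformly. By \eqref{margin}, it is positive for large $T$.

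The signs of $c_2$ and $c_3$ persist as well. At infinity, $D^j\Gamma_T$ for $j\ge1$ and $\Gamma_T(\infty)-\Gamma_T$ are $O(1-u)=O(\ell^{-3/2})$. This proves the claim, and we fix such a $T$.

\item \emph{The Gaussian moves.} For small $\eps_0$, \eqref{small} shows that $\eps\zeta S$ increases strictly from 0 to $\infty$ with $y$, for all real $L\ge1/2$. For $U>0$, let $y_U(L)$ solve $\eps\zeta S=U$. Equivalently,
\begin{equation}
\zeta S=\ell^{3/2},\qquad\text{where }\ \ell=(U/\eps)^{2/3}=(L/\Lambda)^\kappa,
\label{level}
\end{equation}
with $\kappa=2d/3$ and $\Lambda=(\eps_0/U)^{1/d}$. Note that $\alpha+\kappa=(\alpha+2\eta)/3\le1$.

Let $u_0$ be the value of $u$ that solves $\zeta S_T=\ell^{3/2}$. The solution $u$ of \eqref{level} is a regular function of $(\eps,u_0)$. This follows from the implicit function theorem, applied to the $2/3$ power of the equation near $u_0=0$ and to its reciprocal near $u_0=1$. By \eqref{small}, $u=u_0$ at $\eps=0$, and $u/u_0\to1$ as $u_0\to0$. So $S^2/\Gamma_T(\ell)$ is regular, and it equals 1 when $\eps=0$ or $u_0=0$. Therefore
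\[
\frac1{y_U^2}=\Bigl(\frac{AS}{TU}\Bigr)^2=\Bigl(\frac A{TU}\Bigr)^2\Gamma_T(\ell)\,(1+e),\qquad e=\eps u_0R_2(\eps,u_0),
\]
where $R_2$ is regular and does not depend on $U$.

As functions of $L$, we have $D\eps=-d\,\eps$ and $Du_0=\kappa u_0(1-u_0)m_T(u_0)$. Hence, uniformly in $U$,
\[
|D^je|\le C\eps u_0\le C\eps_0L^{-3\kappa/2}\min(1,\ell),\qquad j\le4 .
\]
If $\alpha>0$, Lemma 2(b) applies. If $\alpha=0$, then \eqref{main} gives $d=\eta>1$, and Lemma 2(c) applies. So, for small $\eps_0$, all the sequences $1/(2y_U^2)$ are variograms.

The corresponding Gaussian processes $X^U$ satisfy
\[
\int_0^\infty\E(1-\cos kX^U_L)\,dU=\int_0^\infty\bigl(1-e^{-k^2/(4y_U^2)}\bigr)\,dU .
\]
The right side is the exponent of the profile $\eps\zeta S$.
\end{enumerate}

Both terms of \eqref{split} are thus attainable. Item 1 gives a process with $\E e^{ikX_L}=\phi_L(k)$ for every $L\ge1$. This completes the proof of Theorem 1. \qed

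\section{Pad\'e distributions. The Role of the Initial Rate}

The second scaling law of \cite{AN} concerns the distribution conditional on the initial rate. Its parameters are
\begin{equation}
q_i=\beta_iL^{-\mu_i}{\mathcal F}_i(I_t).
\label{fact}
\end{equation}
The ${\mathcal F}_i$ are measured only on a bounded range of rates. We allow any measurable extension to the line that stays between two positive constants.

\begin{theorem}
For such ${\mathcal F}_i$ and any exponents, there is no process $(I_t)_{t\ge0}$, Markov or not, for which the law of $I_{t+L}-I_t$ given $I_t$ is the Pad\'e law with parameters \eqref{fact} for all integers $t\ge0$ and $L\ge1$.
\end{theorem}

\begin{proof}
Suppose that there is one. Let $Y$ be the Markov chain that starts from the law of $I_0$ and has the one day transition law. By induction, $Y_L$ and $I_L$ have the same law. Given the past, each step of $Y$ is symmetric, has variance in $[c,C]$, and has density at most $C/(1+v^4)$.

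Among the first $L$ steps, replace by zero those whose modulus exceeds $L^{2/5}$. The probability of any change is $O(L^{-1/5})$. For fixed $\theta$, each truncated step $\xi$ satisfies, uniformly,
\[
\E\bigl(e^{\theta\xi/\sqrt L}\mid\text{past}\bigr)=1+\frac{\theta^2}{2L}\,\E(\xi^2\mid\text{past})+o(1/L).
\]
Iterating this estimate shows that $I_L/\sqrt L$ is tight and that every limit $V$ satisfies
\[
e^{c\theta^2/2}\le\E e^{\theta V}\le e^{C\theta^2/2}\qquad\text{for all real }\theta .
\]
The bound at $2\theta$ supplies the uniform integrability needed here. Thus $V$ is unbounded and has finite moments of all orders.

Now condition on $I_0$ and use item 3 of section 2. If $d\ge0$, then $I_L/L^\alpha$ converges to a mixture of Cauchy laws or of Pad\'e laws, which has infinite fourth moment. If $d<0$, then $I_L/L^{\mu_2/2}$ converges to a bounded variable. Neither limit has an atom at zero. The normalizing exponent must therefore be $1/2$, and in both cases the limit contradicts the properties of $V$.
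\end{proof}

\section{Conclusion}

The Pad\'e scaling law can be exact at all lags precisely for the exponents \eqref{main}. This set has a nonempty interior, so exact models exist in which the centre and the tails have different exponents.

The fits of \cite{AN} give $\mu_2\approx1.8\,\mu_1$, whereas any exact model requires $\mu_2\ge2\mu_1$. Table 1 shows that all fourteen published pairs violate this inequality. Thirteen of them do so by at least four times the linearly combined quoted error. This does not contradict the fits for lags of 1 to 30 days. It shows that the Pad\'e form or the fitted exponents must change at longer lags. If the Pad\'e form and a measured value of $\mu_2$ are kept, the possible central exponents are exactly $0\le\mu_1\le\mu_2/2$.

Our classification concerns the exponents. We have not determined the largest allowed value of $|\beta_2|/\beta_1^2$. The processes constructed here are also not claimed to be ergodic or free of arbitrage, although item 4 of section 2 turns each of them into a single series with the required time averages.

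\begin{table}[h]
\centering
\begin{tabular}{ccc}
\hline
maturity (yrs)&Data set \{2\}&Data set \{1\}\\
\hline
1&$0.117\pm0.015$&$0.005\pm0.021$\\
2&$0.076\pm0.019$&$0.088\pm0.015$\\
3&$0.142\pm0.016$&$0.132\pm0.015$\\
5&$0.137\pm0.015$&$0.105\pm0.017$\\
7&$0.141\pm0.015$&$0.103\pm0.016$\\
10&$0.172\pm0.015$&$0.101\pm0.015$\\
30&$0.088\pm0.018$&$0.102\pm0.014$\\
\hline
\end{tabular}
\caption{Values of $2\mu_1-\mu_2$ obtained from the two tables of \cite{AN}, with error $2\Delta\mu_1+\Delta\mu_2$. Admissible exponents have $2\mu_1-\mu_2\le0$.}
\end{table}

\end{document}
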